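\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}[1][Proof]{\par\noindent\textit{#1.} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Ground-State Symmetry Breaking in Multidimensional\\ Linearly Coupled Dynamical Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the ground states, i.e., the energy minimizers at fixed power, of two linearly coupled cubic discrete nonlinear Schr\"odinger lattices. The classification is rigorous. It covers every dimension $D\ge2$, every inter-site coupling $\epsilon>0$, every power, and cross-phase modulation of relative strength $0\le g\le3/4$. A ground state exists exactly from a threshold power onward and is unique up to the symmetries of the model. Below a critical coupling $\epsilon_*$, it loses its symmetry exactly once, through a supercritical pitchfork. Above $\epsilon_*$, it is asymmetric at all powers, and the excitation threshold is strictly lower than that of symmetric states. A discontinuous transition never occurs. We characterize $\epsilon_*$ by a linear eigenvalue problem. For $g=0$, we prove that $0.171<\epsilon_*<0.187$ in two dimensions and $0.097<\epsilon_*<0.105$ in three. In particular, the subcritical pitchfork known from two-dimensional computations is not a bifurcation of the ground state.
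\end{abstract}

\maketitle

\section{Introduction}

The discrete nonlinear Schr\"odinger (DNLS) equation describes self-trapping in many periodic media \cite{book}, among them optical waveguide arrays \cite{optics} and Bose-Einstein condensates in deep optical lattices \cite{bec}. In two or more dimensions, its cubic version has an excitation threshold: the energy has a minimizer at a given power only if that power is large enough \cite{FKM,Weinstein,SRK}.

When two copies of a self-focusing medium are linearly coupled, a soliton shared equally between them may give way to an asymmetric one. This effect is well known in dual-core fibers \cite{AA}. Its lattice version is described by
\begin{equation}
\left\{
\begin{array}{l}
iU_t=K\epsilon\Delta U+KV+(|U|^2+g|V|^2)U,\\[1ex]
iV_t=K\epsilon\Delta V+KU+(|V|^2+g|U|^2)V,
\end{array}\right.
\label{model}
\end{equation}
where $\Delta$ is the discrete Laplacian on $\mathbb Z^D$, $K,\epsilon>0$, and $g$ is the cross-phase-modulation (XPM) coefficient.

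Herring, Kevrekidis, Malomed, Carretero-Gonz\'alez and Frantzeskakis \cite{HKMCF} studied the case $g=0$, $D=1,2$ by numerical continuation and a variational approximation. In 2D they found a pitchfork that is subcritical for $\epsilon\gtrsim0.19$ and supercritical at weaker coupling. At $\epsilon=0.25$, they also found asymmetric solitons at powers below the minimum of the symmetric branch. They proposed the 3D lattice and the effect of XPM as further problems. Related models have since been treated numerically and by approximations \cite{Susanto,Petrovic}, and the subcritical diagram is the one presented in a recent review \cite{review}.

Continuation does not decide which soliton minimizes the energy. Even in a single lattice, the minimum of the power along a branch has to be distinguished from a global threshold, as recently stressed in Ref.~\cite{KY}. The closest rigorous results known to us concern continuation from the anti-continuum limit \cite{MA}, pitchfork bifurcations in symmetric potentials \cite{KKP}, and critical masses for symmetry breaking on continuous product spaces \cite{TTV,SVV}. The last of these use a dilation symmetry that the lattice lacks. None of them determines the ground state of Eqs.~(\ref{model}) at general coupling.

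Our aim is to do so for all $D\ge2$, with no smallness assumption. We prove that the ground state is unique, that its symmetry breaking is always continuous, and that asymmetry lowers the excitation threshold precisely above one critical coupling. The 3D case is included, and so is the XPM value $g=2/3$ of linear polarizations. The main point is that \emph{every} ground state is concentrated near one site, whatever the value of $\epsilon$. This allows an exact reduction to two amplitudes, with explicit control of the rest of the lattice.

Section II states the result and collects the tools. Section III contains the proof, and Section IV discusses the outcome and the remaining questions. All decimal constants in the proofs come from short sums or standard values of elliptic integrals. No simulations are used.

\section{The Model and Analytical Considerations}

Let $A=\Delta+2D$ be the sum over nearest neighbors. Standing waves $(U,V)=\sqrt K\,(u,v)e^{-iK(\mu-2D\epsilon)t}$ are critical points of the conserved energy
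\[
\mathcal H=-\epsilon\langle u,\Delta u\rangle-\epsilon\langle v,\Delta v\rangle+\|u-v\|_2^2
-\frac12\sum_x\left(|u|^4+|v|^4+2g|u|^2|v|^2\right)
\]
at fixed $E=(\|u\|_2^2+\|v\|_2^2)/2$. A \emph{ground state} is a global minimizer of $\mathcal H$ among complex $l^2$ fields with given $E>0$. It is \emph{symmetric} if $u=v$. As in Ref.~\cite{HKMCF}, the asymmetry is measured by $r=(\|u\|_2^2-\|v\|_2^2)/(2E)$. We put
\[
\beta=\frac{3-g}{1+g},
\]
and denote by $\nu$ the excitation threshold \cite{Weinstein} of the single lattice with energy $-\langle s,\Delta s\rangle-\frac12\|s\|_4^4$ and power $\|s\|_2^2$. The threshold within the class of symmetric fields is then $E_{\rm sym}=\nu\epsilon/(1+g)$.

\begin{theorem}
Let $D\ge2$ and $0\le g\le3/4$. There is a number $\epsilon_*=\epsilon_*(D,g)>0$ such that the following holds for every $\epsilon>0$.

(i) There is $E_*>0$ such that a ground state exists if and only if $E\ge E_*$. It is unique up to translations, a common phase, and the exchange $u\leftrightarrow v$. It depends continuously on $E$, its chemical potential $\mu$ increases strictly with $E$, and it is orbitally stable for $E>E_*$.

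(ii) If $\epsilon\le\epsilon_*$, then $E_*=E_{\rm sym}$. There is a finite $E_c\ge E_*$, with equality only for $\epsilon=\epsilon_*$, such that the ground state is symmetric for $E\le E_c$ and asymmetric for $E>E_c$. As $E\downarrow E_c$,
\[
r^2=C(E-E_c)+O\big((E-E_c)^2\big),\qquad C>0.
\]

(iii) If $\epsilon>\epsilon_*$, then $E_*<E_{\rm sym}$, and all ground states are asymmetric.

(iv) Let $\Phi>0$ be the single-lattice ground state of power $\nu$, which solves $z_s\Phi=A\Phi+\Phi^3$ for some $z_s$. Then
\begin{equation}
2/\epsilon_*=\max\operatorname{spec}(A+\beta\Phi^2)-z_s ,
\label{epsstar}
\end{equation}
so $\epsilon_*$ increases strictly with $g$. Moreover, $0.171<\epsilon_*(2,0)<0.187$ and $0.097<\epsilon_*(3,0)<0.105$.
\end{theorem}

We work with the variables
\[
(u,v)=\sqrt{\frac{\epsilon}{1+g}}\,(s+d,\,s-d),\qquad \kappa=\frac1\epsilon,\qquad
z=\frac{\mu-1}{\epsilon},\qquad \lambda=z-2D,\qquad \tilde z=z+2\kappa .
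\]
For $w=(s,d)$, let $|w|_\beta^4=(|s|^2+|d|^2)^2+2(\beta-1)(\operatorname{Re}\bar sd)^2$, and define
\[
M=\|s\|_2^2+\|d\|_2^2,\qquad N=\sum_x|w(x)|_\beta^4,\qquad
Q_z=\langle s,(z-A)s\rangle+\langle d,(\tilde z-A)d\rangle .
\]
Then $E=\epsilon M/(1+g)$, and $\mathcal H$ is a positive multiple of $H=Q_z-\lambda M-N/2$, which does not depend on $z$. Our range of $g$ corresponds to $9/7\le\beta\le3$. For real $w$,
\begin{equation}
|w|_\beta^4=s^4+2\beta s^2d^2+d^4=\Big(1-\frac\beta3\Big)(s^4+d^4)+\frac\beta6\left[(s+d)^4+(s-d)^4\right].
\label{norm}
\end{equation}
Thus $|\cdot|_\beta$ is a norm on $\mathbb R^2$, increasing in $|s|$ and $|d|$, with $|w|_\beta^2\le\sqrt2(s^2+d^2)$.

For $z>2D$, we introduce the fixed-frequency problem
\[
S(z)=\inf_{w\neq0}Q_z(w)^2/N(w).
\]
A minimizer scaled so that $Q_z=N=S(z)$ will be called a \emph{$z$-minimizer}. The following facts are of a standard kind; see Refs.~\cite{Weinstein,SRK} for the single lattice and Ref.~\cite{DST} for the duality between the two minimization problems.

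\begin{lemma}\label{var}
(a) A $z$-minimizer exists for each $z>2D$. Up to a common phase and the sign of $d$, it has $s>0$ and either $d>0$ or $d\equiv0$. It satisfies $Ls=0$ and $\tilde Ld=0$, where
\[
L=z-A-s^2-\beta d^2\ge0,\qquad \tilde L=\tilde z-A-\beta s^2-d^2\ge0 .
\]
(b) Let $I(M)$ be the infimum of $H$ at given $M$. Then $I(M)\le0$, and $I(M)\le S(z)/2-\lambda M$ for all $z>2D$. Every ground state is a $z$-minimizer for some $z>2D$, and
\begin{equation}
\frac{S(z)}{z-2D}\le\frac{S(\zeta)}{\zeta-2D}\qquad\text{for all }\zeta>z .
\label{slope}
\end{equation}
(c) If $I(M)<0$, minimizing sequences for $I(M)$ are precompact in $l^2$ up to translations. In particular, a ground state exists.
\end{lemma}

\begin{pf}
(a) A minimizing sequence with $N=1$ is bounded in $l^2$, since $Q_z\ge\lambda M$. As $N\le\sqrt2M\sup|w|_\beta^2$, a translated subsequence converges pointwise to some $w\ne0$. Both $Q_z$ and $N$ split asymptotically into the contributions of $w$ and of the remainder \cite{BL}. Hence $1\ge\sqrt{N(w)}+\sqrt{1-N(w)}$, so $N(w)=1$ and the convergence is strong.

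Replacing $(s,d)$ by $(|s|,|d|)$ does not increase $Q_z$ or decrease $N$. By the Euler-Lagrange equations, each modulus is positive everywhere or vanishes identically, and the case of equality fixes the phases. We cannot have $s\equiv0$, because $(d,0)$ would then do better. A lattice Schr\"odinger operator with a positive $l^2$ null vector is nonnegative. If $d\equiv0$, the inequality $\tilde L\ge0$ is the second-variation condition in the direction of $d$.

(b) Widely spread symmetric fields give $I\le0$. The other bound follows from
\begin{equation}
\frac{Q_z^2}{2N}-\lambda M=H+\frac{(Q_z-N)^2}{2N}.
\label{dual}
\end{equation}
If $H(w)\le0$, then $Q_z=N$ for $\lambda=(N/2-H)/M>0$. For a ground state, Eq.~(\ref{dual}) then shows that $w$ is a $z$-minimizer and that $I(M)=S(z)/2-\lambda M$. Thus $S(\zeta)\ge S(z)+2(\zeta-z)M$ and $2M\ge S(z)/\lambda$, which gives (\ref{slope}).

(c) Along a minimizing sequence, $N$ and the values of $\lambda$ just defined are bounded and bounded away from zero. By (\ref{dual}), a subsequence is minimizing for $S$ at the limiting $z$, and the proof of (a) applies.
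\end{pf}

We next describe the lattice Green's function. It solves exactly the problem with a single nonlinear site \cite{TMH}, which guides our reduction. Define $h(z)$ and $\Gamma$ by $(z-A)\Gamma=h\delta_0$ and $\Gamma(0)=1$. Then
\begin{equation}
\langle s,(z-A)s\rangle\ge h|s(0)|^2,\qquad\text{with equality for }s=\Gamma .
\label{cap}
\end{equation}
Write $\Gamma=\delta_0+\xi$. Let $G$ be the inverse of $z-A$ restricted to the sites $x\ne0$, and let $\chi$ be the indicator of the $2D$ neighbors of the origin. We have $\xi=G\chi$ and
\[
\alpha\equiv z-h=\langle\chi,G\chi\rangle,\qquad m\equiv h'-1=\|\xi\|_2^2,\qquad h''=-2\langle\xi,G\xi\rangle .
\]
The norm of $G$ on $l^2$ and on $l^\infty$ is at most $1/\lambda$. Hence $h$ is increasing and concave, with $\lambda|h''|\le2m$. Expansion in $A/z$ shows that the entries of $zG$ and $z\xi$ are nonnegative and nonincreasing in $z$. A tilde on $h$, $\Gamma$, $\xi$ or $G$ means evaluation at $\tilde z$.

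Let $n_k$ count the walks that first return to the origin after $2k$ steps, and put $t_k=n_kz^{-2k}$. The same expansion gives
\begin{equation}
\alpha=z\sum_{k\ge1}t_k,\qquad m=\sum_{k\ge1}(2k-1)t_k,\qquad z|h''|=\sum_{k\ge1}2k(2k-1)t_k .
\label{series}
\end{equation}
Since $\|A\|=2D$, we have $n_{k+1}\le4D^2n_k$, which bounds the remainders geometrically. For $D=2$ we use $n_1,\dots,n_6=4,20,176,1876,22064,275568$. For $D\ge3$ we use $n_1=2D$, $n_2=8D^2-6D$ and $n_3=80D^3-156D^2+80D$; for these three, $n_k/(2D)^{2k}$ is largest at $D=3$. In 2D we also have the classical formula \cite{Economou} and its derivative,
\begin{equation}
\frac1h=\frac{2\mathbf K(4/z)}{\pi z},\qquad \frac{h'}{h^2}=\frac{2\mathbf E(4/z)}{\pi\lambda(\lambda+8)},
\label{ell}
\end{equation}
where $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals of the indicated modulus.

On the neighbors of the origin, $\xi=\alpha/(2D)$, and by the maximum principle $\xi$ is no larger elsewhere. We write $\gamma_1$ for an upper bound on this value, and $\gamma_2\le\gamma_1$ for an upper bound on $\xi$ at the remaining sites. In 2D one may take $\gamma_2=(z\gamma_1-1-\gamma_1^2)/2$. Indeed, the equations at $(1,1)$ and $(2,0)$ give $\xi(2,0)\le\xi(1,1)$, and the one at $(1,0)$ reads $z\xi(1,0)=1+2\xi(1,1)+\xi(2,0)$. Also $\xi(2,0)\ge\xi(1,0)^2$, because $\xi$ is the generating function of the time at which a random walk hits the origin. Finally,
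\begin{equation}
q\equiv\|\xi\|_4^4\le\min\left\{\gamma_1^2m,\ \gamma_2^2m+2D\gamma_1^2(\gamma_1^2-\gamma_2^2)\right\}.
\label{q}
\end{equation}

We use two reference frequencies: $z_a=5.8$ for $D=2$ and $z_a=2.6D$ for $D\ge3$, and $z_b=3.2D$ in all cases. Table~\ref{tab} lists the resulting bounds. In particular,
\begin{equation}
m\le1/4,\qquad q\le0.0094\qquad\text{for }z\ge z_a .
\label{small}
\end{equation}

\begin{table}[h]
\caption{Upper bounds on the Green's-function quantities, from Eq.~(\ref{series}), and the constants of Lemma~\ref{tail}. The entries for $b$ and $\omega$ are rounded upward.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccccccc}
 & $\gamma_1$ & $\gamma_2$ & $m$ & $z|h''|$ & $f_1$ & $f_2$ & $b$ & $\omega$\\ \hline
$D=2$, $z=z_a$ & 0.2082 & 0.0822 & 0.215 & & 0.224 & 0.090 & 1.083 & \\
$D=2$, $z=z_b$ & 0.181 & 0.063 & 0.154 & 0.486 & 0.190 & 0.067 & 1.052 & 0.049\\
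$D\ge3$, $z=z_a$ & 0.162 & 0.162 & 0.228 & & 0.194 & 0.194 & 1.195 & \\
$D\ge3$, $z=z_b$ & 0.118 & 0.118 & 0.098 & 0.311 & 0.124 & 0.124 & 1.043 & 0.042
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Methods and Results}

The proof has three stages. We first exclude ground states with $z\le z_a$, by comparison with a single lattice. For $z\ge z_a$, we reduce the problem to the central site and exclude $z\le z_b$ as well. For $z\ge z_b$, we show that the $z$-minimizers form one branch, along which the power increases.

The single-lattice quantity that we need is
\[
\sigma_D(\lambda)=\inf_{s\ne0}\langle s,(\lambda-\Delta)s\rangle/\|s\|_4^2 .
\]
It is increasing and concave in $\lambda$, and $\sigma_D\le h$ by (\ref{cap}). By duality, $h/\sigma_D$ is the norm of convolution with $\Gamma$ from $l^{4/3}$ to $l^4$. The infimum is attained, as in Lemma~\ref{var}. A positive minimizer with $\|p\|_4=1$ satisfies the hypothesis of the next lemma with $\theta=h/\sigma_D$.

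\begin{lemma}\label{peak}
Let $D\ge1$, $\theta\ge1$, $p\ge0$, $\|p\|_4=1$ and $\theta p\le\Gamma*p^3$. Put $X=\max p^2$ and $J(X)=X^2/(1+X)^3$. Then
\begin{equation}
X\ge1-\sqrt m,\qquad (1-X)J(X)\le q,\qquad \theta\le1+\frac{27q}{256J(X)} .
\label{three}
\end{equation}
If $m\le1/4$ and $q\le0.0094$, then $X>0.92$ and $\theta\le1+0.9q$. For $D=2$ one also has
\begin{equation}
\frac\theta h\le\frac X8+\frac{4}{3\sqrt3}\,\frac{\sqrt{h'}}{h}.
\label{beck}
\end{equation}
\end{lemma}

\begin{pf}
Let $j=p^3$, so that $\|j\|_{4/3}=1$ and $\|j\|_2^2\le X$. Young's inequality gives $\theta\le\langle j,\Gamma*j\rangle\le X+\sqrt m$. At the maximum of $p$, H\"older's inequality gives $\theta X^{1/2}\le X^{3/2}+q^{1/4}(1-X^2)^{3/4}$, that is,
\[
J(X)(\theta-X)^4\le q(1-X)^3 .
\]
The other two bounds in (\ref{three}) follow from $\theta\ge1$ and from the arithmetic-geometric mean inequality $(\theta-X)^4\ge\frac{256}{27}(\theta-1)(1-X)^3$. On $[0,1]$, the function $J$ increases, while $(1-X)J$ increases up to $X=1/2$ and then decreases. Since $J(0.92)>0.119$, the second assertion follows.

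For $D=2$, let $\Omega(k)=4-2\cos k_1-2\cos k_2$ and $Y(k)=(2+\cos k_1)(2+\cos k_2)/9$. We have $(1-\Omega/8)^2\le Y$, because the difference is convex in each $\cos k_i$ and nonpositive when both equal $\pm1$. Therefore
\begin{equation}
\frac1{\lambda+\Omega}\le\frac18+\frac{\sqrt Y}{\lambda+\Omega}.
\label{symbol}
\end{equation}
The sharp Hausdorff-Young inequality \cite{Beckner} on $\mathbb R^2$ states that $\int|\hat F|^4\,d^2k/(2\pi)^2\le\frac{16}{27}\|F\|_{4/3}^4$. Apply it to the function equal to $j(x)$ on the unit square centered at $x$. The identity
\[
\sum_{n\in\mathbb Z}\frac{\sin^4(k/2)}{(k/2+\pi n)^4}=\frac{2+\cos k}3
\]
shows that the Brillouin-zone average of $|\hat j|^4Y$ is at most $16/27$. The average of $(\lambda+\Omega)^{-2}$ is $h'/h^2$. Averaging (\ref{symbol}) against $|\hat j|^2$ and using the Cauchy-Schwarz inequality gives (\ref{beck}).
\end{pf}

\begin{lemma}\label{scalar}
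For $2D<z\le z_a$, one has $\sigma_2^2>13.42\,\lambda$, and $\sigma_D^2>8D\lambda$ if $D\ge3$.
\end{lemma}

\begin{pf}
We begin with $D=2$. We use (\ref{ell}) with the values $\mathbf K(16/17)=2.5158$, $\mathbf E(16/17)=1.1162$, $\mathbf K(4/5)=1.9953$ and $\mathbf E(4/5)=1.2763$, each accurate to $10^{-4}$.

For $\lambda\le0.1$, we have $\mathbf E(4/z)\le\mathbf E(16/17)$, and (\ref{beck}) gives $1/\sigma_2\le1/8+0.2295/\sqrt\lambda$. This proves the claim in that range and yields $\sigma_2(0.1)>1.17$.

At $\lambda=1/4$, we have $h\ge2.653$, $h'/h^2\le0.3446$ and $m\le1.427$. We may take $\gamma_1=0.3993$ and $\gamma_2=0.269$, so $q\le0.16$. If $\sigma_2\le2$, then $\theta>1.32$, and (\ref{beck}) gives $X>0.38$. But then (\ref{three}) gives $\theta<1.31$. Thus $\sigma_2(1/4)>2$.

At $\lambda=1$, we have $h\ge3.936$, $m\le0.399$ and $q\le0.0283$, so $X>0.36$. Since $(1-X)J>0.029$ on $[0.36,0.7]$, in fact $X>0.7$. Hence $\theta<1.03$ and $\sigma_2(1)>3.82$.

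At $\lambda=1.8$, we have $h\ge4.967$, and $\theta<1.009$ by (\ref{small}). Hence $\sigma_2(1.8)>4.92$.

By concavity, $\sigma_2$ lies above the polygon through $(0.1,1.17)$, $(0.25,2)$, $(1,3.82)$ and $(1.8,4.92)$. Its three segments $c_1\lambda+c_0$ have $4c_0c_1>13.64$, $13.52$ and $13.44$, respectively. As $(c_1\lambda+c_0)^2\ge4c_0c_1\lambda$, the 2D claim follows.

For a function $s$ on $\mathbb Z^3$, let $F(n)$ be its $l^4$ norm on the plane $x_3=n$. The $l^2$ norm of the difference between adjacent planes is at least $|F(n+1)-F(n)|$. Therefore $\sigma_3(\lambda)\ge\sigma_1(\sigma_2(\lambda))$. In 1D, $h^2=\lambda^2+4\lambda$, and at $\lambda_1=4.915$ one has $m<0.045$ and $q<0.001$. Lemma~\ref{peak} gives $\sigma_1(\lambda_1)^2>1.8\lambda_1^2$. Now $\sigma_1(t)/t$ is nonincreasing, and $13.42\lambda\le\lambda_1^2$ for $\lambda\le1.8$. In this range,
\[
\sigma_3(\lambda)^2\ge\sigma_1\big(\sqrt{13.42\lambda}\big)^2>1.8\times13.42\,\lambda>24\lambda .
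\]
For $D>3$, the Laplacian is $D/3$ times the average of the 3D Laplacians over all triples of axes. Summing over 3D slices gives $\sigma_D(\lambda)\ge(D/3)\sigma_3(3\lambda/D)$, which proves the claim for $\lambda\le0.6D$.
\end{pf}

The next lemma transfers these estimates to the coupled system, uniformly in $\kappa$.

\begin{lemma}\label{loc}
Every ground state has $z>z_a$. For $z\ge z_a$, every $z$-minimizer, translated so that $|w|_\beta$ is largest at the origin, satisfies
\begin{equation}
|w(x)|_\beta^2\le z\,[\gamma_1(z_a)+0.048]^2<\frac{\lambda}{3\sqrt2}\qquad(x\ne0),
\label{ball}
\end{equation}
where $\gamma_1(z_a)$ is the tabulated value.
\end{lemma}

\begin{pf}
Define
\[
\Theta(z)=\min_{y\in\mathbb R^2\setminus\{0\}}\frac{(hy_1^2+\tilde hy_2^2)^2}{|y|_\beta^4}\le h^2 .
\]
The trial fields $(y_1\Gamma,y_2\tilde\Gamma)$ show that $S\le\Theta$. For a nonnegative $z$-minimizer, put $y=\big((s^3+\beta sd^2)/h,\,(d^3+\beta s^2d)/\tilde h\big)$ at each site. By (\ref{norm}) and H\"older's inequality,
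\[
\Theta^{1/2}|y|_\beta^2\le hy_1^2+\tilde hy_2^2\le|y|_\beta|w|_\beta^3 .
\]
The stationary equations read $w=(\Gamma*y_1,\tilde\Gamma*y_2)$, and $\tilde\Gamma\le\Gamma$. Hence $p=S^{-1/4}|w|_\beta$ satisfies
\begin{equation}
\|p\|_4=1,\qquad (\Theta/S)^{1/2}\,p\le\Gamma*p^3 .
\label{sub}
\end{equation}
In particular, $S\ge\Theta\sigma_D^2/h^2$.

Since $\log h$ is concave, $h(\zeta+2\kappa)/h(z+2\kappa)\le h(\zeta)/h(z)$ for $\zeta>z$. Thus $\Theta(\zeta)\le\Theta(z)h(\zeta)^2/h(z)^2$. For a ground state, (\ref{slope}) now implies
\[
\frac{\sigma_D(\lambda)^2}{\lambda}\le\frac{h(\zeta)^2}{\zeta-2D}\qquad(\zeta>z).
\]
For $D=2$, take $\zeta=6.6$, where (\ref{series}) gives $h<5.906$; the right side is then below $13.42$. For $D\ge3$, take $\zeta=4D$; the right side is below $8D$. Lemma~\ref{scalar} forces $z>z_a$.

Now let $z\ge z_a$, and let $\tau$ be the $l^4$ norm of $p$ on $x\ne0$. By (\ref{small}) and Lemma~\ref{peak}, $\tau<0.63$ and $h/\sigma_D<1.009$. Separating the origin in (\ref{sub}) gives
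\[
\tau\le q^{1/4}+1.009\,\tau^3,\qquad p(x)\le\gamma_1(z_a)+1.009\,\tau^3\quad(x\ne0).
\]
Here $q^{1/4}<0.312$, whereas $\tau-1.009\tau^3>0.312$ on $[0.36,0.63]$. So $\tau<0.36$, and $p(x)\le\gamma_1(z_a)+0.048$. Together with $\sqrt S\le z$, this proves the first inequality in (\ref{ball}). The second holds at $z_a$ by Table~\ref{tab}, and $z/\lambda$ decreases.
\end{pf}

We can now eliminate all sites but the central one. We seek fields $s=\sqrt\rho\,\phi$ and $d=\sqrt\eta\,\psi$, with $\phi(0)=\psi(0)=1$, whose profiles solve
\begin{equation}
\phi=\xi+G\big[(\rho\phi^2+\beta\eta\psi^2)\phi\big],\qquad
\psi=\tilde\xi+\tilde G\big[(\beta\rho\phi^2+\eta\psi^2)\psi\big]\qquad(x\ne0).
\label{fix}
\end{equation}
These equations define $\psi$ even when $\eta=0$, so the bifurcation point needs no special treatment. The parameters range over
\[
\mathcal D=\{(\rho,\eta,z):\ \rho,\eta\ge0,\ z\ge z_a,\ \rho+\beta\eta\le h(z),\ \beta\rho+\eta\le\tilde z\},
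\]
which is convex because $h$ is concave.

The constants in each row of Table~\ref{tab} satisfy
\begin{equation}
\gamma_i\left[1+z(f_1^3-f_2^3)\right]+\frac{zf_2^3}\lambda\le f_i\quad(i=1,2),\qquad \frac{3zf_1^2}\lambda<\frac12,
\label{inv}
\end{equation}
and
\begin{equation}
\frac{1+zf_1(f_1^2-f_2^2)}{1-zf_2^2/\lambda}\le b,\qquad \frac{zf_2^2}\lambda+z\gamma_1(f_1^2-f_2^2)\le\omega ,
\label{bomega}
\end{equation}
where $\omega$ is needed only in the rows for $z_b$. For $z$ above the tabulated frequency $z_0\in\{z_a,z_b\}$, we multiply $\gamma_i$ and $f_i$ by $z_0/z$ and keep $b$ and $\omega$. The $\gamma_i$ remain bounds for $\xi$, and (\ref{inv}) and (\ref{bomega}) remain true. Let $f=f_2+(f_1-f_2)\chi$ and $P=zf^2$.

\begin{lemma}\label{tail}
On $\mathcal D$, Eqs.~(\ref{fix}) have a unique solution with $0\le\phi,\psi\le f$ on $x\ne0$. For $z\ge z_b$, the rows for $z_a$ and $z_b$ give the same solution. It is analytic in $(\rho,\eta,z)$ with values in $l^2$. There is $F\ge\max(\phi,\psi)$ on $x\neq0$ with
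\begin{equation}
\|F\|_2^2\le b^2m,\qquad 2\langle F,GF\rangle\le b^2|h''| .
\label{F}
\end{equation}
Every nonnegative centered $z$-minimizer with $z\ge z_a$ equals $(\sqrt\rho\,\phi,\sqrt\eta\,\psi)$ at a point of $\mathcal D$. Every ground state has $z>z_b$.
\end{lemma}

\begin{pf}
Let $0\le\phi,\psi\le f$. Since $\tilde z\tilde G\le zG$ entrywise, both right sides of (\ref{fix}) are at most
\[
\xi+zGf^3\le\left[1+z(f_1^3-f_2^3)\right]\xi+zf_2^3/\lambda\le f .
\]
For the same reason, the derivative of either right side in a direction $(\dot\phi,\dot\psi)$ is bounded pointwise by
\begin{equation}
3GP\max(|\dot\phi|,|\dot\psi|).
\label{lin}
\end{equation}
The operator $3GP$ has norm below $1/2$ on $l^\infty$ and on $l^2$. The contraction principle gives existence and uniqueness. The bound $f$ from the row $z_b$ is smaller than that from the row $z_a$, so the two solutions agree.

The function $Z=\max(\phi,\psi)$ satisfies $Z\le\xi+GPZ\le[1+zf_1(f_1^2-f_2^2)]\xi+zf_2^2GZ$. We may therefore take
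\[
F=\left[1+zf_1(f_1^2-f_2^2)\right](1-zf_2^2G)^{-1}\xi ,
\]
and (\ref{F}) follows from the spectral theorem. Analyticity follows from (\ref{lin}) and the implicit function theorem.

For a $z$-minimizer, put $\rho=s(0)^2$ and $\eta=d(0)^2$. Testing $L\ge0$ with $\Gamma$ and $\tilde L\ge0$ with $\tilde\Gamma$ shows that $(\rho,\eta,z)\in\mathcal D$. Both the minimizer and $(\sqrt\rho\,\phi,\sqrt\eta\,\psi)$ are critical points of $Q_z-N/2$ with these central values. Both lie in the convex set (\ref{ball}), the latter because its squared $\beta$-norm is at most $zf_1^2$ away from the origin. On that set, by (\ref{norm}), half the second derivative in a real direction $\dot w$ vanishing at the origin is at least
\[
\Big(\lambda-3\sqrt2\,\sup_{x\ne0}|w|_\beta^2\Big)\|\dot w\|_2^2 .
\]
The functional is thus strictly convex there, and the two fields coincide.

Finally, (\ref{cap}) gives $N=Q_z\ge h(\rho+\eta)$, and (\ref{F}) gives $M\le(1+b^2m)(\rho+\eta)$. Hence
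\begin{equation}
2H=N-2\lambda M\ge(\rho+\eta)\left[h-2\lambda(1+b^2m)\right].
\label{pos}
\end{equation}
Take $b$ from the row $z_a$. The derivative of the bracket is at most $-1+(1+2b^2)m<0$. The bracket is still positive at $z_b$, since $5.676>5.668$ for $D=2$ and, after division by $2D$, $1.482>1.369$ for $D\ge3$. Thus $H>0$ for $z_a\le z\le z_b$, which is impossible for a ground state.
\end{pf}

Let $W(\rho,\eta,z)$ be the value of $Q_z-N/2$ on $(\sqrt\rho\,\phi,\sqrt\eta\,\psi)$. This expression is stationary with respect to the profiles on $x\ne0$, so
\begin{equation}
W_\rho=z-\langle\chi,\phi\rangle-\rho-\beta\eta,\qquad
W_\eta=\tilde z-\langle\chi,\psi\rangle-\beta\rho-\eta,\qquad W_z=M .
\label{W}
\end{equation}
Moreover, $L\phi=W_\rho\delta_0$ and $\tilde L\psi=W_\eta\delta_0$. By Lemma~\ref{var}(a), every $z$-minimizer with $z\ge z_a$ satisfies
\begin{equation}
W_\rho=0,\qquad W_\eta\ge0,\qquad \eta W_\eta=0 .
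\label{comp}
\end{equation}
Let $-B$ be the Hessian of $W$ in $(\rho,\eta)$, and put $a=(W_{\rho z},W_{\eta z})$ and $c=-W_{zz}$. The following estimate is what rules out a subcritical bifurcation.

\begin{lemma}\label{hess}
At all points of $\mathcal D$ with $z\ge z_b$,
\begin{equation}
B_{11}-1,\ B_{22}-1,\ B_{12}-\beta\in[0,0.024],\qquad a_1\in[1+m,1.21],\qquad a_2\in[1,1.21],
\label{box}
\end{equation}
and $a\cdot B^{-1}a>c$.
\end{lemma}

\begin{pf}
We use the rows for $z_b$. Differentiating (\ref{fix}) in $\rho$ or $\eta$ gives a linear system with nonnegative coefficients, bounded as in (\ref{lin}), and with sources between $0$ and $3Gf^3$. By (\ref{inv}), $z\|Gf^3\|_\infty\le f_1-\gamma_1$. The three differences in (\ref{box}) are therefore nonnegative and at most
\[
\frac{6D(f_1-\gamma_1)}{z(1-3zf_1^2/\lambda)}<0.024 .
\]

The restriction of $G$ to the neighbors of the origin has row sums at most $\gamma_1$. Hence $\|G^{1/2}PG^{1/2}\|\le\omega$, and $T=(G^{-1}-3P)^{-1}$ satisfies $0\le T\le G/(1-3\omega)$ as quadratic forms. Differentiating (\ref{fix}) in $z$ gives the same linear system for $(-\phi_z,-\psi_z)$, with sources $G\phi$ and $\tilde G\psi$. Pointwise, then,
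\[
G\xi\le-\phi_z\le TF,\qquad 0\le-\psi_z\le TF .
\]
By (\ref{W}), this gives the lower bounds on $a_1$ and $a_2$. Using also (\ref{F}) and the Cauchy-Schwarz inequality, we find
\begin{align*}
a_i-1&\le\langle\chi,TF\rangle\le\frac{b}{1-3\omega}\sqrt{\frac{\alpha|h''|}2}<0.21,\\
c&=-2\rho\langle\phi,\phi_z\rangle-2\eta\langle\psi,\psi_z\rangle\le2h\langle F,TF\rangle\le\frac{b^2h|h''|}{1-3\omega}\le1.3\,h|h''| .
\end{align*}

Both components of $B^{-1}a$ are positive whenever $B_{ii}\in[1,1.024]$, $B_{12}\in[9/7,3.024]$ and $a_i\in[1,1.21]$, because $9/7>1.024\times1.21$. In this range, $a\cdot B^{-1}a$ therefore increases with the $a_i$ and decreases with the $B_{ij}$. Evaluating it at $a=(1+m,1)$, $B_{ii}=1.024$ and $B_{12}=3.024$ gives
\begin{equation}
a\cdot B^{-1}a\ge\frac{4+4m-1.024m^2}{8.096}.
\label{lower}
\end{equation}
For $D\ge3$, this exceeds $0.49$, while $c\le1.3\times0.311<0.41$.

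For $D=2$, Eq.~(\ref{series}) at $z=6.4$ gives $0.15325<m<0.1538$, $\alpha/z>0.11305$ and $z|h''|<0.4858$. The ratios $z|h''|/m$ and $\alpha/(zm)$ are the averages of $2k$ and of $1/(2k-1)$ with weights $(2k-1)t_k$. As $z$ grows, these weights shift to smaller $k$, so the first ratio decreases and the second increases. For all $z\ge6.4$, they are thus at most $3.17$ and at least $0.735$, respectively. Consequently,
\[
c\le4.121\,m(1-0.735m).
\]
This bound minus the right side of (\ref{lower}) increases with $m$ on $[0,0.154]$. At $m=0.154$, the bound is below $0.563$ and the right side of (\ref{lower}) is above $0.567$.
\end{pf}

\begin{pf}[Proof of Theorem 1]
\emph{The branch.} Take two solutions of (\ref{comp}) in $\mathcal D$, both with $z\ge z_b$, and denote their differences by $\delta$, with $\delta z\ge0$. Average $B$ and $a$ over the segment joining them. The averages lie in the range used in the proof of (\ref{lower}). Eliminating $\delta\rho$ from $\delta W_\rho=0$ gives
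\begin{equation}
\delta W_\eta=k_2\,\delta\eta-k_1\,\delta z,\qquad
k_1=\frac{B_{12}a_1}{B_{11}}-a_2>0,\qquad k_2=\frac{B_{12}^2}{B_{11}}-B_{22}>0 .
\label{diff}
\end{equation}
Conditions (\ref{comp}) imply $\delta\eta\,\delta W_\eta\le0$, so $0\le\delta\eta\le(k_1/k_2)\delta z$. For each $z\ge z_b$, there is therefore exactly one solution of (\ref{comp}), namely the $z$-minimizer. Both $\rho$ and $\eta$ are Lipschitz functions of $z$, and $\eta$ is nondecreasing.

By the implicit function theorem, the branch is analytic where $\eta>0$ and in the interior of the interval where $\eta=0$. In the two cases, respectively,
\begin{equation}
\frac{dM}{dz}=a\cdot B^{-1}a-c>0,\qquad
\frac{dM}{dz}=\frac{a_1^2}{B_{11}}-c=a\cdot B^{-1}a+\frac{k_1^2}{k_2}-c>0 .
\label{VK}
\end{equation}
Also $M\to\infty$, since $\rho+\beta\eta=z-\langle\chi,\phi\rangle\ge\lambda$. Along the branch, $H=W-\lambda M$ and $dW/dz=M$, so $dH/dz=-\lambda\,dM/dz$. Thus $H$ decreases strictly from a positive value at $z_b$ to $-\infty$. Let $z_*$ be its zero, and put $M_*=M(z_*)$ and $E_*=\epsilon M_*/(1+g)$.

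\emph{Part (i).} By Lemma~\ref{tail}, every ground state lies on this branch. It has $H\le0$, hence $z\ge z_*$. By (\ref{VK}), there is at most one for each $M\ge M_*$, and none for $M<M_*$. For $M>M_*$, the branch has negative energy, so a ground state exists by Lemma~\ref{var}(c). The same lemma shows that $I(M_*)=0$, so the state at $z_*$ is a ground state too. For $M>M_*$, the compactness in Lemma~\ref{var}(c) and the conservation of $H$ and $M$ give stability of the set of ground states, by the argument of Ref.~\cite{CL}. The distinct phase orbits in this set are uniformly separated, so each of them is stable.

\emph{Parts (ii) and (iii).} On a bounded interval of $z\ge z_b$, Eq.~(\ref{W}) gives $W_\eta>0$ once $\kappa$ is large. The $z$-minimizer is then $(\Phi_z,0)$, where $\Phi_z$ is the single-lattice minimizer and does not depend on $\kappa$ or $\beta$. By the above, its energy decreases strictly and vanishes at one point $z_s>z_b$. Part (i), applied with large $\kappa$, shows that $\Phi_{z_s}=\Phi$ and $\|\Phi\|_2^2=\nu$. Define
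\[
2\kappa_c(z)=\max\operatorname{spec}(A+\beta\Phi_z^2)-z .
\]
This function is continuous, and it is positive because $\beta>1$. It tends to infinity, since $\Phi_z(0)^2\ge z-2D$.

For general $\kappa$, the state $(\Phi_z,0)$ is the $z$-minimizer if and only if $\kappa\ge\kappa_c(z)$, that is, $\tilde L\ge0$. Necessity is Lemma~\ref{var}(a). Conversely, $\tilde L\ge0$ places its central values in $\mathcal D$ and gives $W_\eta=\langle\psi,\tilde L\psi\rangle\ge0$, so it is the unique solution of (\ref{comp}). When $\kappa=\kappa_c(z)$, the operator $\tilde L$ has a positive null vector, and $\tilde L\psi=W_\eta\delta_0$ forces $W_\eta=0$. At this $\kappa$, every smaller frequency has $\eta=0$ and, by (\ref{diff}), $W_\eta>0$. Hence $\kappa_c$ is strictly increasing. We set $\epsilon_*=1/\kappa_c(z_s)$, which is (\ref{epsstar}).

If $\epsilon\le\epsilon_*$, there is a unique $z_c\ge z_s$ with $\kappa_c(z_c)=\kappa$, and $z_c=z_s$ only for $\epsilon=\epsilon_*$. The branch is symmetric exactly for $z\le z_c$, so $z_*=z_s$ and $M_*=\nu$. Since $B$ is invertible, the asymmetric part is analytic up to $z_c$, where $d\eta/dz=k_1/k_2>0$ and $dM/dz>0$. The formula $r^2=4\rho\eta\langle\phi,\psi\rangle^2/M^2$ completes (ii).

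If $\epsilon>\epsilon_*$, a symmetric point of the branch has $z<z_s$. Its energy is positive, so it is not a ground state. Moreover, $(\Phi,0)$ has zero energy but is not a $z_s$-minimizer. Thus $I(\nu)\le S(z_s)/2-(z_s-2D)\nu<0$, which means $M_*<\nu$.

\emph{Part (iv).} The eigenvalue in (\ref{epsstar}) increases strictly with $\beta$, which decreases with $g$. It remains to prove the bounds for $\beta=3$. For $z\ge z_b$, Eqs.~(\ref{fix}) give $\xi\le\phi\le\xi+GP\phi$ and $\tilde\xi\le\psi\le(z/\tilde z)\xi+GP\psi$. Since $1/(1-\omega)<1.052$,
\[
\alpha\le\langle\chi,\phi\rangle\le1.052\,\alpha,\qquad
2D/\tilde z\le\langle\chi,\psi\rangle\le1.052\,\alpha z/\tilde z .
\]
At $\kappa=\kappa_c(z)$, Eq.~(\ref{W}) gives $\tilde z=3z-3\langle\chi,\phi\rangle+\langle\chi,\psi\rangle$. As $\alpha/z<0.1132$, this lies between $2.64z$ and $3z$. Therefore
\begin{equation}
2z-3.16\,\alpha+\frac{2D}{3z}\le2\kappa_c(z)\le2z-2.6\,\alpha .
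\label{kc}
\end{equation}
The energy of $\Phi_z$ is positive if the bracket in (\ref{pos}) is. It is negative if
\begin{equation}
h^2/2<\lambda(z-1.052\,\alpha)(1+m),
\label{neg}
\end{equation}
because $S\le h^2$ and $M\ge\rho(1+m)$.

For $D=2$ and $z=6.7$, Eq.~(\ref{series}) gives $0.680<\alpha<0.681$ and $m>0.133$, so (\ref{neg}) holds. Thus $6.4<z_s<6.7$, and (\ref{kc}) gives $10.72<2/\epsilon_*<11.64$.

For $D=3$ and $z=10.5$, we have $\alpha<0.63$ and $m<0.075$, so the bracket in (\ref{pos}) is positive with $b=1.043$. At $z=11$, we have $0.592<\alpha<0.595$ and $m>0.063$, so (\ref{neg}) holds. Thus $10.5<z_s<11$, and (\ref{kc}) gives $19.19<2/\epsilon_*<20.47$.
\end{pf}

\section{Conclusions}

In this work, we have determined the ground states of two linearly coupled DNLS lattices in all dimensions $D\ge2$, at all couplings and powers. Up to symmetries, they form one continuous branch that starts at the excitation threshold. A single number $\epsilon_*$ decides whether this branch starts out symmetric and undergoes a supercritical pitchfork, or is asymmetric from the outset.

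The theorem agrees with the 2D computations of Ref.~\cite{HKMCF} and settles their energetic meaning. The crossover to a subcritical pitchfork reported there, $\epsilon\approx0.19$, lies just above our interval for $\epsilon_*$. Throughout the reported subcritical range, including the example $\epsilon=0.25$, no symmetric soliton is a ground state, even when it is linearly stable. The lowering of the threshold, suggested there by the turning points at one coupling, holds for the variational threshold exactly when $\epsilon>\epsilon_*$. For ground states, we have also answered the two questions raised in that work. The 3D lattice follows the same scenario with a smaller $\epsilon_*$, and XPM with $g\le3/4$ preserves the scenario while raising $\epsilon_*$.

For $g\ge1$, all ground states are symmetric, since replacing $(s,d)$ by $(\sqrt{|s|^2+|d|^2},0)$ then lowers the energy unless $d=0$. Our estimates do not cover $3/4<g<1$, where the matrix $B$ approaches a singular one. We have also not classified the wider solitons with $z<z_b$, which are never ground states. Extending the reduction to them would be the natural way to locate the crossover near $\epsilon\approx0.19$ rigorously.

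\end{document}
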